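\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathsf e}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Diffusion equations from weak solutions of a BGK model with non-conserved momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the diffusive limit, found formally by Garrido and Lebowitz, of the nonlinear BGK equation with randomized velocity directions. The result holds in every dimension $d\ge2$, for every weak solution with finite mass, energy and entropy, for as long as the coupled diffusion equations have a smooth positive solution. The variations of density and temperature may be arbitrarily large, and no a priori bound on the kinetic solution is assumed. The initial entropy relative to the local Maxwellian need only be smaller than a constant times $|\log\e|^{-d}$, where $\e$ is the Knudsen number. We obtain a rate of convergence for the distribution function and for the particle and energy currents, the latter taken over a growing range of velocities.
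\end{abstract}
\maketitle

\section{Introduction}

A kinetic derivation of the laws of diffusion and heat conduction should apply when density and temperature vary by amounts of order one. It should also apply to the weak solutions provided by the existence theory for large data. The two requirements are hard to meet together, because the energy current is a third velocity moment and the conservation laws control only the second.

Garrido and Lebowitz \cite{GL} studied a gas in which collisions with a background destroy momentum conservation. By a formal Hilbert expansion they obtained coupled diffusion equations for the BGK, Boltzmann and Enskog kernels. Esposito, Garrido, Lebowitz and Marra \cite{EGLM} justified the expansion for hard spheres. Their theorem assumes that the derivatives of the limiting density and temperature are small. It constructs one solution, from data that agree with the expansion up to a remainder of order $\e^{5/2}$. The same limit leads to the energy-transport model of semiconductors \cite{BDG}, where convergence was proved under a priori bounds on the distribution function \cite{BDeG}.

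For weak solutions of BGK models, limits are known near a global equilibrium \cite{SR} and when there is no independent temperature field \cite{BV,EMY}. For the full BGK equation in the Euler scaling, Alves \cite{Alves} recently obtained a relative entropy estimate. It assumes uniform bounds on a sixth moment, the mean velocity, the temperature and its inverse.

Here we prove the limit for the BGK model of \cite{GL} without small gradients, without a priori bounds, and for all weak solutions. The data may be far from local equilibrium on a region whose diameter is of order $1/(\e|\log\e|)$ mean free paths. We know of no earlier theorem of this kind for a classical gas with a variable temperature. The Boltzmann and Enskog kernels are not covered.

We use the relative entropy method \cite{Yau,SRbook}. The idea of weighting the entropy with the temperature comes from continuum mechanics \cite{Daf,FN}, and at one point we use Serre's compensated integrability \cite{Serre}. The main new step is the control of the kinetic entropy current that this weight produces.

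\section{The general scheme}

Let $f(t,x,v)\ge0$, with $x$ in the unit torus $\mathbb T^d$, $v\in\mathbb R^d$ and $d\ge2$. In diffusive variables the kinetic equation is
\begin{equation}
\e^2\partial_tf+\e v\cdot\nabla f=Q(f)=Q_C(f)+\alpha Q_D(f).\label{kin}
\end{equation}
Write $M_{\rho,u,T}=\rho(2\pi T)^{-d/2}e^{-|v-u|^2/2T}$. We compare $f$ with $M=M_{n,0,\theta}$, where $n(t,x)$ and $\theta(t,x)$ solve the diffusion equations. Put $h(y)=y\log y-y$, $h(y|y')=y\log(y/y')-y+y'$, and
\begin{equation}
\HH(t,x)=\int h(f|M)\,dv,\qquad H(t)=\int\HH(t,x)\,dx .
\end{equation}

The derivative of $H$ contains the energy current, since $|v|^2f$ enters $h(f|M)$ with the variable coefficient $1/2\theta$. In $\theta h(f|M)$ this coefficient is constant, so conservation of the total energy is enough. In exchange one meets the entropy current $\e^{-1}\int v\,h(f)\,dv$. This current is not bounded by the energy and entropy either, because of fast particles, very dense regions, and hot regions that are almost empty.

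We show that all three cost at most $|\log\e|^2$ times the energy lying far from local equilibrium. We then show that this energy is a small multiple of the entropy production, because particles deflected by $Q_D$ soon leave any set of small volume.

\section{The model}

Let $M_f=M_{\rho,u,T}$ have the same density, momentum and energy as $f(t,x,\cdot)$, with $M_f=0$ if $\rho=0$. Let $\av f$ be the average of $f$ over the direction of $v$. We take
\begin{equation}
Q_C(f)=\nu\,(M_f-f),\qquad \alpha Q_D(f)=a\,(\av f-f),\qquad \lambda=\nu+a,
\end{equation}
with $a>0$ constant. For $d=2$, $a=2\pi\alpha$ and constant $\nu$ this is the model of Section IV of \cite{GL}. We allow any smooth $\nu=\nu(\rho,T)$ that lies between two positive constants.

A {\it weak solution} on $[0,t_*]$ is a nonnegative $f\in C([0,t_*];L^1)$ that solves (\ref{kin}) in distributions and has
\[
\sup_t\iint f\,(1+|v|^2+|\log f|)\,dx\,dv<\infty .
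\]
This is the class in which the BGK equation is solved in \cite{Per}; see also \cite{PP}. No uniformity in $\e$ is assumed, and we use neither uniqueness nor any particular construction.

Set $P=n\theta$, $\gamma=(d+2)/2$ and $\bar\lambda=\nu(n,\theta)+a$. The diffusion equations are
\begin{equation}
\partial_tn+\nabla\cdot J_n=0,\qquad \frac d2\,\partial_tP+\nabla\cdot J_h=0,\label{dif}
\end{equation}
\begin{equation}
J_n=-\frac{\nabla P}{a},\qquad J_h=\gamma\theta J_n+\bar q,\qquad \bar q=-\frac{\gamma P}{\bar\lambda}\nabla\theta .\label{cur}
\end{equation}
Throughout, $\Lambda=\log(1/\e)$.

\begin{theorem}
Let $(n,\theta)$ be any smooth, strictly positive solution of (\ref{dif}) on $[0,t_*]\times\mathbb T^d$. There are positive constants $c_*,\e_*,C_0,C$, depending only on this solution and on $d,a,\nu$, with the following property. If $\e\le\e_*$, every weak solution of (\ref{kin}) with $H(0)\le c_*\Lambda^{-d}$ satisfies
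\begin{equation}
\sup_{t\le t_*}H(t)\le C\ee,\qquad\text{where}\quad \ee=H(0)+\e\Lambda^3 .\label{main}
\end{equation}
Moreover $\int_0^{t_*}\!\int Z\,dx\,dt\le C\sqrt{\ee}$, where $L=C_0\sqrt\Lambda$ and
\begin{equation}
Z=\Big|\frac1\e\int vf\,dv-J_n\Big|+\Big|\frac1\e\int_{|v|\le L}v\frac{|v|^2}2f\,dv-J_h\Big| .
\end{equation}
\end{theorem}

The cutoff $L$ is present because the third moment of a weak solution need not exist. Below we assume $\ee\le1$. The constants $c,C>0$ depend only on the quantities named in the theorem, and $o(1)$ tends to zero with $\e$, uniformly in $f,t,x$.

\section{The entropy production}

Define
\[
\dd=\nu(f-M_f)\log\frac f{M_f}+a(f-\av f)\log\frac f{\av f},\qquad D=\int\dd\,dv,\qquad \DD=\e^{-2}D .
\]
We often use the bounds $(\sqrt f-\sqrt{M_f})^2+(\sqrt f-\sqrt{\av f})^2\le C\dd$ and $(\sqrt y-\sqrt{y'})^2\le h(y|y')$.

The Maxwellian at rest with the mass and energy of $f$ is $N=M_{\rho,0,\tau}$, where $\tau=T+|u|^2/d$. Put $p=\rho\tau$, $U=(\rho,\tau)$, $\bar U=(n,\theta)$ and
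\[
s=\log\frac{\rho}{(2\pi\tau)^{d/2}},\qquad \sigma=\log\frac{\rho}{(2\pi T)^{d/2}}\ge s,\qquad \bar s=\log\frac{n}{(2\pi\theta)^{d/2}} .
\]
Where $\rho=0$ we set $U=0$ and $s=\sigma=0$. The three lemmas of this section are proved in Appendix I.

\begin{lemma}\label{Lpoint}
At almost every $(t,x)$,
\begin{gather}
\int h(f|N)\,dv\le CD,\label{cer}\\
\int|v|\,\big(|f-M_f|+|f-\av f|+|f-N|\big)\,dv\le C\sqrt{pD},\label{odd}\\
\HH\ge c\min(1,|U-\bar U|^2),\qquad \rho+p+\rho|\sigma|+\int|h(f)|\,dv\le C(1+\HH).\label{coer}
\end{gather}
\end{lemma}

\begin{lemma}\label{Lent}
Let $\Theta(t,x,|v|)$ lie between two positive constants and be $C^1$ in $(t,x)$, with bounded derivatives that vanish for large $|v|$. Then $\iint\Theta h(f)\,dx\,dv$ is absolutely continuous in time, with derivative
\begin{equation}
\iint\Big[h(f)\Big(\partial_t+\frac v\e\cdot\nabla\Big)\Theta-\frac{\Theta\,\dd}{\e^2}+\frac{\nu\Theta}{\e^2}(M_f-f)\log M_f\Big]dx\,dv .\label{ent}
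\end{equation}
The total mass and energy are conserved, and
\begin{equation}
\sup_t\int(\rho+p)\,dx+\int_0^{t_*}\!\!\int\DD\,dx\,dt\le C .\label{apriori}
\end{equation}
\end{lemma}

We next classify the points $(t,x)$. Fix a compact rectangle $K_1\subset(0,\infty)^2$ whose interior contains the range of $\bar U$. Let $m_-=k_0e^{-|v|^2/k_0}$ and $m_+=k_0^{-1}e^{-k_0|v|^2}$. We choose $k_0>0$ so small that
\begin{equation}
4(1+|v|^2)\,m_-^2\le G\le e^{-2-k_0|v|^2}m_+^2\label{band}
\end{equation}
for all $G=M_{\rho,u,T}$ with $(\rho,T+|u|^2/d)\in K_1$ and $|u|^2\le dT$. Define
\[
g={\rm dist}\big(\sqrt f,[m_-,m_+]\big),\qquad X=\int|v|^2g^2\,dv .
\]

\begin{lemma}\label{Lclass}
If $U\in K_1$, then $X\le CD$. There are a compact rectangle $K_2\subset(0,\infty)^2$ containing $K_1$ and a constant $c_1>0$ such that, whenever $D\le c_1$, the inequality $X\le c_1$ implies $U\in K_2$, and $U\in K_2$ implies $|u|^2\le dT$.
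\end{lemma}

A point is {\it regular} if $U\in K_2$ and $D\le c_1$, and {\it irregular} otherwise. A regular point with $U\in K_1$ is {\it central}. Since $p\le C(1+X)$ everywhere, Lemmas \ref{Lpoint} and \ref{Lclass} give
\begin{equation}
p\le C(X+D)\quad\text{and}\quad 1\le C(\HH+D)\qquad\text{at irregular points.}\label{irr}
\end{equation}

The total entropy production does not vanish in the limit, because diffusion is irreversible. We therefore single out a part that does. Let $\EE=\{v: f/M_f\notin[1/2,2]\}$. Put $\dd^\sharp=\dd\,1_\EE$ at central points, $\dd^\sharp=\dd$ at all other points, and $\DD^\sharp=\e^{-2}\int\dd^\sharp dv$.

\section{The weighted entropy}

Let $\delta\in(0,1)$ be a constant that will be fixed at the end. Until then $c$ and $C$ do not depend on $\delta$, although $\e_*$ may. Set
\[
r=\delta/\Lambda,\qquad R_0=r/\e,\qquad R_1=R_0\Lambda^{2/3},\qquad R_2=R_0\Lambda^{5/6},
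\]
so that $L\ll R_0$ and $\e R_2=o(1)$. Let $\zeta$ equal $0$ for $|v|\le R_1$, equal $1$ for $|v|\ge R_2$, and be linear in $\log|v|$ in between. With $\theta_*=\min\theta$, define
\begin{gather*}
\Theta=\theta-(\theta-\theta_*)\zeta,\qquad A=\frac{\nabla P}{an},\qquad B=\frac{\nabla\theta}{\bar\lambda\theta},\\
b=1_{|v|\le L}\;v\cdot\Big[A+\Big(\frac{|v|^2}2-\gamma\theta\Big)B\Big].
\end{gather*}
Apart from the cutoff, $-Mb/\theta$ is the first Hilbert correction of \cite{GL}. Our functional is
\begin{equation}
\FF(t)=\iint\Big[\Theta h(f)+\Big(\frac{|v|^2}2-\theta\bar s\Big)f+\theta M+\e bf\Big]dx\,dv .
\end{equation}

Since $|b|\le C\Lambda|v|$, the last term contributes $O(\e\Lambda)$. For $|v|\le R_1$ the other terms add up to $\theta h(f|M)$. For $|v|>R_1$, their sum and $h(f|M)$ are both comparable to $f(|v|^2+\log^+f)$, up to an error $Ce^{-c|v|^2}$. This follows from Young's inequality $f\log(1/f)\le yf+e^{-y}$, with $y$ a small multiple of $|v|^2$. Hence
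\begin{equation}
cH-C\e\Lambda\le\FF\le CH+C\e\Lambda .\label{equiv}
\end{equation}

By Lemma \ref{Lent} and the identity $\int(M_f-f)\log M_f\,dv=0$, we have $d\FF/dt=\int W\,dx$. Here $W=W_1+\dots+W_5-\e^{-2}\int\Theta\,\dd\,dv$ and
\begin{align*}
W_1&=\partial_t\theta\int(1-\zeta)h(f)\,dv-\rho\,\partial_t(\theta\bar s)+\partial_tP,\\
W_2&=\e^{-1}\int v\cdot\big[(1-\zeta)h(f)\nabla\theta-f\,\nabla(\theta\bar s)\big]dv,\\
W_3&=\int f\,(\e\partial_tb+v\cdot\nabla b)\,dv,\qquad W_4=\e^{-1}\int b\,Q(f)\,dv,\\
W_5&=\e^{-2}\nu(\theta-\theta_*)\int\zeta\,(f-M_f)\log M_f\,dv .
\end{align*}

The theorem rests on two estimates, in which $p_F=\int_{|v|>R_0}|v|^2f\,dv$ measures the energy of the fast particles. The first is proved in Appendices II and III, and the second in Appendix IV.

\begin{proposition}\label{Plocal}
There is a function $S\ge0$ with $\int_0^{t_*}\!\int S\le C\e^{-2}$ such that, almost everywhere,
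\begin{align}
W+c\sqrt{\ee}\,Z\le{}&\nabla\cdot(PA)-c\DD^\sharp+C(\HH+\ee)+C\Lambda^2p\,1_{\rm irr}\nonumber\\
&+C\big[\e\Lambda^3(1+\DD)+\e^4S+\delta^{-2}\Lambda^3p_F\big].\label{local}
\end{align}
Here $1_{\rm irr}$ is the indicator of the irregular points.
\end{proposition}

\begin{proposition}\label{Pescape}
There is $c_2>0$ such that, if $H\le c_2r^d$ on $[0,t]$, then
\begin{equation}
\int_0^t\!\!\int p_F\le C\e^2,\qquad \int_0^t\!\!\int p\,1_{\rm irr}\le Cr^2\int_0^t\!\!\int\DD^\sharp+C\e .\label{escape}
\end{equation}
\end{proposition}

{\it Proof of the theorem.} Suppose that $H\le c_2r^d$ on $[0,t]$. Integrate (\ref{local}), and use (\ref{apriori}), (\ref{escape}) and $\Lambda r=\delta$. For small $\e$ this gives
\[
\FF(t)+c\sqrt{\ee}\int_0^t\!\!\int Z+(c-C\delta^2)\int_0^t\!\!\int\DD^\sharp\le\FF(0)+C\int_0^tH+C\ee .
\]
Fix $\delta$ so that $C\delta^2\le c$. By (\ref{equiv}), for a large constant $C'$ the continuous function $\Phi=C'(\FF+C'\e\Lambda)$ satisfies $H\le\Phi$ and $\Phi(0)\le C\ee$. Gronwall's lemma then gives
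\begin{equation}
\Phi(t)+\sqrt{\ee}\int_0^t\!\!\int Z\le C''\ee\label{gron}
\end{equation}
for as long as $\Phi\le c_2r^d=c_2\delta^d\Lambda^{-d}$. If $c_*$ and $\e_*$ are small, then $C''\ee\le c_2r^d/2$. By continuity (\ref{gron}) holds up to $t_*$, which proves both assertions. \hfill$\square$

\section{Results and Conclusions}

By the Csisz\'ar--Kullback inequality, (\ref{main}) gives $\sup_t\|f-M\|_{L^1}\le C\sqrt{\ee}$. In particular, all weak solutions that start from the local Maxwellian converge at the rate $\e^{1/2}\Lambda^{3/2}$. The conclusion survives if the initial gas is removed from a ball of macroscopic radius $c/\Lambda$, or is replaced there by any distribution with $\HH\le C$.

The convergence of the currents identifies the transport coefficients. The diffusion constant is $\theta/a$ and the thermal conductivity is $\gamma P/\bar\lambda$. With the forces $-\nabla\bar s$ and $\nabla(1/\theta)$, the Onsager coefficients in (\ref{cur}) are
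\[
L_{nn}=\frac Pa,\qquad L_{nh}=L_{hn}=\frac{\gamma\theta P}a,\qquad L_{hh}=\gamma\theta^2P\Big(\frac\gamma a+\frac1{\bar\lambda}\Big).
\]
For $d=2$ these agree with the formal values of \cite{GL}.

The limit is uniform for all times when $(n,\theta)$ is a global solution that tends uniformly to positive constants, with Maxwellian $M_\infty$. Indeed, $H_\infty=\iint h(f|M_\infty)$ does not increase, by Lemma \ref{Lent}. By the conservation of mass and energy, $|H(t)-H_\infty(t)|\to0$ as $t\to\infty$, uniformly in $\e$. Applying the theorem with a large $t_*$, we find that $\Lambda^dH(0)\to0$ implies $\sup_{t\ge0}H(t)\to0$.

Three questions remain open. We do not know whether $H(0)\to0$ alone is sufficient. Our rate is weaker than the rate $\e$ obtained in \cite{EGLM} for small gradients and prepared data. Finally, the proof uses (\ref{cer}) and a bounded collision frequency, and so does not extend as it stands to the Boltzmann and Enskog kernels.

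\section*{Appendix I}

{\it Proof of Lemma \ref{Lpoint}.} The functions $f$, $M_f$, $\av f$ and $N$ all have second moment $dp$. The Cauchy--Schwarz inequality therefore bounds the first two terms of (\ref{odd}), and also the third once (\ref{cer}) is known. In particular
\begin{equation}
\rho|u|=\Big|\int v\,(f-\av f)\,dv\Big|\le C\sqrt{pD}.\label{ubound}
\end{equation}
We have $\int h(f|N)=\int h(f|M_f)+\frac d2\rho\log(\tau/T)$, and $\int h(f|M_f)+\int h(f|\av f)\le CD$. It remains to bound $\rho\log(\tau/T)$.

Let $C_1$ be a large constant. If $|u|^2\le C_1T$, then $\rho\log(\tau/T)\le C\rho|u|^2/\tau\le CD$ by (\ref{ubound}). If $|u|^2>C_1T$, consider the cone with vertex $0$ generated by the ball $|v-u|^2\le2dT$. By Chebyshev's inequality it carries at least half of the mass of $f$. It carries at most a fraction $C\sqrt T/|u|$ of the mass of the radial function $\av f$. Jensen's inequality on the cone and on its complement gives
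\[
\int h(f|\av f)\,dv\ge\rho\Big(\frac12\log\frac{|u|}{C\sqrt T}-\log2\Big)\ge c\rho\log\frac\tau T .
\]
This proves (\ref{cer}).

The first bound in (\ref{coer}) follows from
\[
\HH\ge\int h(N|M)\,dv=h(\rho|n)+\frac d2\rho\Big(\frac\tau\theta-1-\log\frac\tau\theta\Big).
\]
Young's inequality, used as before (\ref{equiv}), gives $\rho+p+\int|h(f)|\le C(1+\HH)$. It also gives $-C(1+p)\le\int M_f\log M_f$. Since $\rho(\sigma-d/2)=\int M_f\log M_f\le\int f\log f$, the bound on $\rho|\sigma|$ follows. \hfill$\square$

{\it Proof of Lemma \ref{Lent}.} The function $(1+|v|^2)Q(f)$ is integrable. Hence mass and energy are conserved, and $f$ is absolutely continuous along almost every characteristic. Let $h_k(0)=0$ and $h_k'(y)=\max(-k,\min(\log y,k))$. The chain rule applies to $h_k(f)$. Since $\Theta$ is radial, $\int\Theta(\av f-f)h_k'(\av f)\,dv=0$, and so
\[
\int\Theta\,Q(f)h_k'(f)\,dv=-\int\Theta\,\dd_k\,dv+\nu\int\Theta\,(M_f-f)h_k'(M_f)\,dv .
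\]
Here $\dd_k$ is $\dd$ with each $\log(y/y')$ replaced by $h_k'(y)-h_k'(y')$, so that $0\le\dd_k\uparrow\dd$. Moreover
\[
|h_k(f)|\le f(1+|\log f|),\qquad \int(M_f+f)|\log M_f|\,dv\le\rho(2|\sigma|+d),
\]
and the last quantity is integrable by (\ref{coer}). Monotone and dominated convergence give (\ref{ent}) in integrated form, between any two times. The choice $\Theta=1$, together with $H(0)\le1$ and Young's inequality, gives (\ref{apriori}). \hfill$\square$

{\it Proof of Lemma \ref{Lclass}.} Let $U\in K_1$ and use (\ref{band}) with $G=N$. Where $f<m_-^2$ we have $|v|^2g^2\le N/4\le h(f|N)$. Where $f>m_+^2$ we have $k_0|v|^2g^2\le k_0|v|^2f\le h(f|N)$. So $X\le CD$ by (\ref{cer}).

Now let $X,D\le c_1$ with $c_1$ small. From $m_--g\le\sqrt f\le m_++g$ we get $c\le p\le C$ and $\int_{1\le|v|\le2}f\ge c$. In particular $\rho\ge c$. By (\ref{cer}), also
\[
c\le\int_{1\le|v|\le2}N\,dv\le\int|v|^4N\,dv=Cp^2/\rho ,
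\]
so $\rho\le C$. These bounds define $K_2$, and they persist when $c_1$ is decreased. After decreasing $c_1$, the last assertion follows from (\ref{ubound}). \hfill$\square$

\section*{Appendix II}

Here we prove (\ref{local}) at regular points. We leave aside $W_5$, which is shown in Appendix III to be at most $C\e^4(1+\HH)$ there. The sign $\simeq$ means equality up to $C\e\Lambda^3(1+\DD)+o(1)\DD^\sharp$.

At a regular point $|u|^2\le CD$, and both $M_f$ and $N$ are at most $Ce^{-c|v|^2}$. The functions $f$, $M_f$ and $\av f$ lie within $C\sqrt D\le C\e(1+\DD)$ of $N$ in $L^1(dv)$. For $|v|>L$ we have
\begin{equation}
(1+|v|^2)f+|h(f)|\le C\dd\,1_\EE+Ce^{-c|v|^2}.\label{tail}
\end{equation}
This is clear if $f\le\sqrt{M_f}$. Otherwise $\log(f/M_f)\ge\frac12|\log M_f|\ge c|v|^2$, so that $v\in\EE$, $|\log f|\le3\log(f/M_f)$ and $\dd\ge cf\log(f/M_f)$. We fix $C_0$ so that the Gaussian tails over $|v|>L$ that occur below are $O(\e^6)$.

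{\it The currents.} Define
\[
j=\frac1\e\int_{|v|\le L}vf\,dv,\qquad q=\frac1\e\int_{|v|\le L}v\Big(\frac{|v|^2}2-\gamma\tau\Big)f\,dv .
\]
By (\ref{tail}) and $\int v\frac{|v|^2}2M_f\,dv=\rho u(\gamma T+|u|^2/2)$,
\begin{equation}
\frac1\e\int_{|v|\le L}vM_f\,dv\simeq\frac{\rho u}\e\simeq j,\qquad \frac1\e\int_{|v|\le L}v\Big(\frac{|v|^2}2-\gamma\tau\Big)M_f\,dv\simeq0 .\label{Mmom}
\end{equation}
The part of $W_2$ with $|v|>L$ is at most $C\e R_2\DD^\sharp+C\e^4$ in absolute value, again by (\ref{tail}). In the rest of $W_2$, and in $W_1$, we use (\ref{cer}) and the identities
\[
h(f)=h(f|N)+f\Big(s-\frac{|v|^2}{2\tau}\Big)-N,\qquad \partial(\theta\bar s)=(\bar s-\gamma)\partial\theta+\frac{\partial P}n .
\]
In $W_3$ we replace $f$ by $N$. In $W_4$ we use (\ref{Mmom}) and the oddness of $b$. The results are
\begin{align*}
W_1&\simeq\rho(s-\bar s)\partial_t\theta+(1-\rho/n)\partial_tP,\\
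W_2&\simeq j\cdot\big[(s-\bar s)\nabla\theta-aA\big]-\bar\lambda(\theta/\tau)\,q\cdot B,\\
W_3&\simeq p\,\nabla\cdot A+\gamma p(\tau-\theta)\nabla\cdot B-\gamma p\,B\cdot\nabla\theta,\\
W_4&\simeq-a\,j\cdot\big[A+\gamma(\tau-\theta)B\big]-\lambda\,q\cdot B .
\end{align*}
Let $Y_0$ be the sum of the expressions for $W_1$ and $W_3$. Then
\begin{gather}
W_1+\dots+W_4\simeq Y_0-2a\,j\cdot\tilde A-2\lambda\,q\cdot\tilde B,\label{sum}\\
\tilde A=A+\frac\gamma2(\tau-\theta)B-\frac{s-\bar s}{2a}\nabla\theta,\qquad \tilde B=\frac12\Big(1+\frac{\bar\lambda\theta}{\lambda\tau}\Big)B .\nonumber
\end{gather}

{\it The entropy production.} Let $\DD^\flat=\e^{-2}\int_{|v|\le L}\dd\,(1-1_\EE)\,dv$. We claim that, for vectors $\xi,\eta$ in any fixed bounded set,
\begin{equation}
\DD^\flat\ge2a\,\xi\cdot j+2\lambda\,\eta\cdot q-ap|\xi|^2-\lambda\gamma p\tau^2|\eta|^2-C\e\Lambda^3(1+\DD).\label{var}
\end{equation}
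For $y,y'\ge0$ and real $w$,
\[
(y-y')\log\frac y{y'}\ge\frac{2(y-y')^2}{y+y'}\ge2w(y-y')-\frac{w^2}2(y+y').
\]
Put $\psi_1=\eta\cdot v\,(|v|^2/2-\gamma\tau)$ and $\psi_2=\psi_1+\xi\cdot v$. Take $w=\e\psi_1$ in the BGK part of $\dd$ and $w=\e\psi_2$ in the other part.

We then extend the integrals to the whole ball $|v|\le L$. For the quadratic terms this only lowers the bound. For the linear terms it costs at most $C\e L^3\DD$, because $f+M_f+\av f\le C\dd$ on $\EE$. The linear terms are now evaluated by (\ref{Mmom}). In the quadratic terms we replace $f$, $M_f$ and $\av f$ by $N$, at a cost $CL^6\sqrt D$. Since
\[
\int\psi_1^2N\,dv=\gamma p\tau^2|\eta|^2,\qquad \int\psi_2^2N\,dv=\gamma p\tau^2|\eta|^2+p|\xi|^2,
\]
we obtain (\ref{var}).

{\it The cancellation.} At fixed $(t,x)$ consider the smooth function
\[
Y(\rho,\tau,\lambda)=Y_0+\frac p\theta\big(a|\tilde A|^2+\lambda\gamma\tau^2|\tilde B|^2\big).
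\]
At $(\rho,\tau,\lambda)=(n,\theta,\bar\lambda)$, direct differentiation gives $Y=\nabla\cdot(PA)$, $\partial_\lambda Y=0$, and
\begin{align*}
\rho\,\partial_\rho Y&=\nabla\cdot(PA)-nA\cdot\nabla\theta-\theta\,\partial_tn,\\
\tau\,\partial_\tau Y&=\nabla\cdot(PA)+\frac d2\,nA\cdot\nabla\theta+\gamma\nabla\cdot(P\theta B)-\frac d2\,n\,\partial_t\theta .
\end{align*}
Both expressions vanish, because (\ref{dif}) reads $\partial_tn=\nabla\cdot(nA)$ and $\frac d2\partial_tP=\gamma\nabla\cdot(PA+P\theta B)$. Also $|\lambda-\bar\lambda|\le C(|U-\bar U|+D)$. Taylor's formula and (\ref{coer}) now yield
\begin{equation}
Y\le\nabla\cdot(PA)+C(\HH+D),\qquad \Big|\frac{p\tilde A}\theta+J_n\Big|^2+\Big|\frac{\gamma p\tau^2\tilde B}\theta+\bar q\Big|^2\le C(\HH+D).\label{taylor}
\end{equation}

Let $\xi'$ and $\eta'$ be vectors of length $\sqrt{\ee}$ in the directions of $j-J_n$ and $q-\bar q$. Choose
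\[
\theta\xi=\frac{\xi'}{2a}-\tilde A,\qquad \theta\eta=\frac{\eta'}{2\lambda}-\tilde B .
\]
Combining (\ref{sum}), (\ref{var}) and (\ref{taylor}) we get, up to the error allowed in $\simeq$,
\begin{equation}
W_1+\dots+W_4-\theta\DD^\flat+\sqrt{\ee}\,\big(|j-J_n|+|q-\bar q|\big)\le\nabla\cdot(PA)+C(\HH+\ee).\label{reg}
\end{equation}
Up to the same error, $Z\le C(|j-J_n|+|q-\bar q|+\sqrt\HH)$. At a central point $\e^{-2}\int\Theta\,\dd\,dv\ge\theta\DD^\flat+\theta_*\DD^\sharp$, and (\ref{local}) follows.

At a regular point that is not central, we use (\ref{var}) with $2\xi$ and $2\eta$. This gives (\ref{reg}) with $\theta\DD^\flat/2$ on the left and a constant on the right. At such a point $\HH\ge c$, and the unused entropy production is at least $\theta_*\DD/2$. So (\ref{local}) holds there too.

\section*{Appendix III}

Here we bound $W_5$ and prove (\ref{local}) at irregular points. Call a point {\it dense} if $\sigma>16d\Lambda$ and $\tau\ge\sigma^{-2}$. For small $\e$, dense points are irregular.

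{\it Extreme densities.} Let $\mathbf A=\int(1,v)\otimes(1,v)f\,dv$ and $S=(\det\mathbf A)^{1/d}$. We use the following theorem of Serre \cite{Serre}. Let $\mathbf B$ be an integrable, compactly supported field of positive semidefinite symmetric matrices of size $1+d$ on $\mathbb R^{1+d}$, whose row-wise divergence is a finite measure. Then
\[
\int(\det\mathbf B)^{1/d}\le C\,\|{\rm Div}\,\mathbf B\|^{1+1/d},
\]
where the norm is the total mass.

In the variables $(t/\e,x)$ we have ${\rm Div}\,\mathbf A=(0,-a\rho u/\e)$. Extend $\mathbf A$ periodically. Multiply it by the indicator of the time interval and by a smooth spatial cutoff equal to one on a unit cell. By (\ref{apriori}), the divergence of the product has mass at most $C\e^{-2}$. Thus $\e^{-1}\iint S\,dx\,dt\le C\e^{-3}$, as stated in Proposition \ref{Plocal}.

We claim that, for small $\e$,
\begin{align}
\rho\sigma&\le CD+\e^6S&&\text{at dense points},\label{dense}\\
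\rho|s|&\le\e^6(1+p)&&\text{if }s<-16d\Lambda .\label{dilute}
\end{align}
Let $\Sigma$ be the covariance matrix of $f/\rho$ and put $k=\frac12\log(\tau^d/\det\Sigma)$. Since $\det\Sigma\le T^d$, we have $k\ge\sigma-s$. The Gaussian minimizes $\int f\log f$ at given mass and covariance, so $\rho k\le\int h(f|N)\le CD$. This proves (\ref{dense}) if $k\ge\sigma/6$. Otherwise $s-2k\ge\sigma/2$, and
\[
S=\rho^{1+1/d}(\det\Sigma)^{1/d}=\sqrt{2\pi}\,\rho\,\tau^{3/2}e^{(s-2k)/d}\ge\rho\,\sigma^{-3}e^{\sigma/2d}\ge\e^{-6}\rho\sigma .
\]
The bound (\ref{dilute}) follows from the identity $\rho=e^{2s/(d+2)}(2\pi p)^{d/(d+2)}$.

{\it The term $W_5$.} Write $\log M_f=\sigma-y$ with $y=|v-u|^2/2T$. Since $\theta\ge\theta_*$, we need only an upper bound on
\[
I=\int\zeta(f-M_f)(\sigma-y)\,dv\le\sigma\int\zeta(f-M_f)\,dv+\frac d2\rho .
\]
There are three cases.

(i) The point is dense. The slope of $\zeta$ in $\log|v|$ lies between $0$ and $6/\log\Lambda$. Subtracting from $\zeta$ its value at $|v|=\sqrt\tau$ gives
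\[
\int\zeta(f-M_f)\,dv\le\frac6{\log\Lambda}\int\Big(f\log^+\frac{|v|}{\sqrt\tau}+M_f\log^+\frac{\sqrt\tau}{|v|}\Big)dv\le\frac{C\rho}{\log\Lambda}.
\]
In the last step we used that $M_f\le C\rho\tau^{-d/2}$ for $|v|\le\sqrt\tau/2$. This holds because either $\tau\le2T$, or $|u|\ge\sqrt\tau$ and then $|v-u|\ge\sqrt\tau/2$. By (\ref{dense}), $I\le o(1)(D+\e^6S)$.

(ii) The point is not dense and $\tau>R_0^2$. Then $\sigma\le16d\Lambda$. From $d\rho\tau\le\rho R_0^2+p_F$ we get $\rho\le p_F/R_0^2$. If $\sigma<-16d\Lambda$, then $|\sigma|\le|s|$ and (\ref{dilute}) applies. Hence
\[
I\le\rho\Big(|\sigma|+\frac d2\Big)\le C\e^2\delta^{-2}\Lambda^3p_F+\e^6(1+p).
\]

(iii) The point is not dense and $\tau\le R_0^2$. This includes all regular points. On the support of $\zeta$ we have $y\ge R_1^2/8\tau\ge\Lambda^{4/3}/8$. Either $\sigma\le16d\Lambda$, or $\sigma>16d\Lambda$ and $\tau<\sigma^{-2}$. In both situations $y\ge\sigma$ on this support, so the contribution of $f$ to $I$ is not positive. Therefore
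\[
I\le\int\zeta M_f(|\sigma|+y)\,dv\le\e^6\rho(1+|\sigma|)\le C\e^6(1+\HH).
\]

In all three cases
\begin{equation}
W_5\le o(1)\DD\,1_{\rm irr}+C\e^4(S+1+\HH)+C\delta^{-2}\Lambda^3p_F .\label{W5}
\end{equation}

{\it The other terms at irregular points.} Since $|b|+|\partial_tb|+|\nabla b|\le C\Lambda|v|$, Lemma \ref{Lpoint} gives
\[
|W_1|+|W_3|+|W_4|+Z+\e^{-1}\rho|u|\le C(1+\HH)+C\Lambda p+C\Lambda\sqrt{p\DD}.
\]
Only the entropy current is left. Put $z=|v|^2/2\tau$. By parity,
\begin{equation}
\frac1\e\int(1-\zeta)v\,h(f)\,dv=\frac1\e\int(1-\zeta)v\,\big[h(f|N)-z(f-N)+s(f-N)\big]dv .\label{flux}
\end{equation}
By (\ref{cer}), the first term is at most $C\e R_2\DD$ in absolute value.

For the second term we distinguish $f\ge e^{2+z/2}N$ from the opposite case, and find
\[
z|f-N|\le2h(f|N)+Cze^{z/4}\sqrt{N\,h(f|N)} .
\]
Since $\int|v|^2z^2e^{z/2}N\,dv=Cp$, this term is at most $C\e R_2\DD+C\sqrt{p\DD}$.

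The third term is at most $C|s|\min(\sqrt{p\DD},\,\e^{-1}R_2\rho)$. We bound this as follows.
\begin{itemize}
\item If $|s|\le16d\Lambda$, it is at most $C\Lambda\sqrt{p\DD}$.
\item If $s<-16d\Lambda$, it is at most $C\e^4(1+p)$, by (\ref{dilute}).
\item If $s>16d\Lambda$ and the point is dense, it is at most $C\e R_2(\DD+\e^4S)$, by (\ref{dense}).
\item If $s>16d\Lambda$ and the point is not dense, then $ps^2\le\rho$, and it is at most $C\sqrt{\rho\DD}$.
\end{itemize}
Using $\e R_2=o(1)$ and $\rho\le C(1+\HH)$, we conclude that
\[
W_1+\dots+W_4+Z\le\frac{\theta_*}2\DD+C(1+\HH)+C\Lambda^2p+C\e^4S .
\]
Together with (\ref{W5}), (\ref{irr}) and $\Theta\ge\theta_*$, this proves (\ref{local}) at irregular points. Proposition \ref{Plocal} is proved. \hfill$\square$

\section*{Appendix IV}

Here we prove Proposition \ref{Pescape}. Let $\mathcal G=\{(t',x):U\in K_1\}$. By (\ref{coer}), at each time $t'\le t$ the complement of $\mathcal G$ has spatial measure at most $Cc_2r^d$.

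{\it A path with one deflection.} Fix a unit vector $\omega$. Let $\beta\in[0,1]$ and the unit vector $\omega'$ be independent and uniformly distributed, and put $y=\beta\omega+(1-\beta)\omega'$. The Jacobian $(1-\beta)^{d-1}(1-\omega\cdot\omega')$ is nonzero almost everywhere. So the law of $y$ is absolutely continuous on the unit ball, and it depends on $\omega$ only through a rotation.

For $\varrho\ge r$, the set of $y$ in the unit ball with $(t',x+\varrho y)\notin\mathcal G$ has measure at most $(3/r)^dCc_2r^d$. Hence, if $c_2$ is small,
\begin{equation}
{\rm Prob}\big\{(t',x+\varrho y)\in\mathcal G\big\}\ge\frac12\qquad\text{for all }t'\le t,\ x,\ \omega,\ \varrho\ge r.\label{prob}
\end{equation}

{\it Fast particles.} Let $\lambda_+=\sup\lambda$. Then $(\e^2\partial_t+\e v\cdot\nabla+\lambda_+)f\ge a\av f$. Applying Duhamel's formula twice, we obtain for each speed $w$
\[
f(t'+\e^2,x,w\omega')\ge ae^{-\lambda_+}\int_0^1d\beta\int d\omega\,f(t',x-\e wy,w\omega),
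\]
where $d\omega$ is the normalized measure on the sphere. Multiply by $w^2\,1_{w>R_0}1_{\mathcal G}(t'+\e^2,x)$ and integrate in position and velocity. Since $\e w\ge r$, (\ref{prob}) gives
\[
\int p_F(t',x)\,dx\le C\int(p_F1_{\mathcal G})(t'+\e^2,x)\,dx\qquad\text{for }t'\le t-\e^2.
\]
On $\mathcal G$ we have $p_F\le CD+\e^6$, by $f\le2g^2+2m_+^2$ and Lemma \ref{Lclass}. The last time interval, of length $\e^2$, is controlled by the total energy. With (\ref{apriori}), this proves the first bound in (\ref{escape}).

{\it Variation of $g$.} At a central point (\ref{band}) holds for $G=M_f$. There $g>0$ implies $v\in\EE$, and $g\le|\sqrt f-\sqrt{M_f}|$. Consequently $g^2\le C\dd^\sharp$ at central points, and $\dd\,1_{g>0}\le\dd^\sharp$ at all points.

At fixed speed, $g$ is a $1$-Lipschitz function of $\sqrt f$. We use this fact at points that are not central, and the bound $g^2\le C\dd^\sharp$ at central points. In both cases
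\begin{equation}
\iint|g(w\omega)-g(w\omega')|^2d\omega\,d\omega'\le C\av{\dd^\sharp}.\label{turn}
\end{equation}

Next follow a characteristic, with time measured in units of $\e^2$. Along it $f'=\lambda(\tilde G-f)$, where $\tilde G=(\nu M_f+a\av f)/\lambda$. The function $\varphi=\sqrt{\tilde G}-\sqrt f$ satisfies $\varphi^2\le C\dd$. For any $k>0$, the derivative of $\max(\sqrt f,k)$ is bounded by $\lambda_+(|\varphi|+\varphi^2/2k)$. Choosing $k^2=\int\varphi^2$, we see that on a segment of duration at most $\ell$, where $\ell\ge1$, the squared increment of $\sqrt f$ is at most $C\ell\int\dd$.

If $g>0$ on the whole segment, we apply this bound directly. Otherwise we apply it before the first zero of $g$ and after the last one. In both cases the increment of $g$ satisfies
\begin{equation}
|\Delta g|^2\le C\ell\int_{\rm segment}\dd^\sharp .\label{flight}
\end{equation}

{\it Slow particles.} Fix a speed $w\le R_0$ and put $\ell=r/(\e w)\ge1$. Starting from $z_0=(t',x)$, move with velocity $v=w\omega$ for a time $\beta\e^2\ell$, reaching $z_1$. Then move with velocity $v'=w\omega'$ for a time $(1-\beta)\e^2\ell$, reaching $z_2=(t'+\e^2\ell,x+ry)$. We have
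\begin{align*}
g(z_0,v)1_{\mathcal G}(z_2)\le{}&|g(z_0,v)-g(z_1,v)|+|g(z_1,v)-g(z_1,v')|\\
&+|g(z_1,v')-g(z_2,v')|+g(z_2,v')1_{\mathcal G}(z_2).
\end{align*}
Square this inequality, average over $\beta,\omega,\omega'$, and integrate over $x$ and $0\le t'\le t-\e^2\ell$. For fixed $\beta,\omega,\omega'$, every point of the path is a translate of $z_0$. So (\ref{prob}), (\ref{turn}) and (\ref{flight}) give
\[
\int_0^{(t-\e^2\ell)_+}\!\!\int\av{g^2}\le C\ell^2\int_0^t\!\!\int\av{\dd^\sharp}+C\int_0^t\!\!\int\av{g^2}1_{\mathcal G}.
\]

Multiply by $w^2$ and integrate over $|v|\le R_0$. Since $w^2\ell^2=r^2/\e^2$, the first term on the right is at most $Cr^2\int_0^t\!\int\DD^\sharp$. The second is at most $C\int_0^t\!\int D\le C\e^2$, by Lemma \ref{Lclass}.

A time $t'$ is omitted on the left only for speeds $w\le\e/(t-t')$. Since $g^2\le f+m_-^2$, the bounds on mass and energy show that the omitted part is at most
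\[
C\int_0^t\min\Big(1,\frac{\e^2}{(t-t')^2}\Big)dt'\le C\e .
\]
The speeds above $R_0$ contribute at most $p_F+\e^6$ to $X$. Therefore
\[
\int_0^t\!\!\int X\le Cr^2\int_0^t\!\!\int\DD^\sharp+C\e .
\]
By (\ref{irr}) and (\ref{apriori}), this gives the second bound in (\ref{escape}). \hfill$\square$

\end{document}
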